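# Exact Spreading Law of Gaussian Wave Packets under the Dirac Equation with Random Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that a Gaussian wave packet obeying the one-dimensional Dirac equation with uniformly distributed mass or potential is localized, but more weakly than in Anderson localization. We determine when this is true, for packets with an arbitrary smooth energy cutoff. If the mean mass is nonzero, every position moment is bounded in the mean. If the mass is random with mean zero, every moment is still bounded in almost every sample, but the disorder-averaged packet spreads. We derive its limiting profile in closed form. The time- and disorder-averaged moment of order $p$ is bounded for $p<1$, grows as $\log\log T$ for $p=1$, and grows as $(\log T)^{2p-2}$ for $p>1$, with exact constants in both growing cases.

## 1. Introduction

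We ask how far a relativistic particle can travel when its mass or potential fluctuates in space. Yosprakob and Suwanna [1] simulated Gaussian packets under the one-dimensional Dirac equation with uniformly distributed disorder of strength $s$. They fitted the widths by $s^{-\nu}$ with $\frac12<\nu<1$, and read this as a form of localization weaker than Anderson's.

Zalczer [2] has since proved dynamical localization for such operators on compact energy intervals that avoid a discrete exceptional set. This leaves open the effect of the exceptional energies, in particular $E=0$ for a random mass. When the mean mass vanishes, field-theoretic calculations predict transport over distances $\log^2t$, called quantum Sinai diffusion [3,4]. Scaling arguments for the lattice analogue, the random hopping chain, predict a power-law profile and growth of the high moments only [5]. For that chain, the singularities of the density of states and of the Lyapunov exponent are proved in [6,7].

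The closest rigorous result on the dynamics is due to Marković and Schulz-Baldes [8]. They consider a random hopping chain of $N$ sites at times $e^{c_1N^\alpha}\le T\le e^{c_2N^\alpha}$, where $\alpha>\frac12$. They bound the averaged $p$-th moment from below by a constant times $(\log T)^{(p-1)/\alpha}$, up to a small error. To our knowledge, no matching upper bound, sharp exponent or limiting profile has been proved for either model.

We obtain all three for the Dirac equation on the whole line. At zero mean mass, the averaged probability of lying beyond a large distance $R$ up to time $T$ is
$$
\frac{\kappa}{R}\left[F\!\left(\frac{s^2R}{3\log^2T}\right)+o(1)\right],\qquad 
F(y)=\frac1{\pi^2}\sum_{n\ge1}\frac{(-1)^{n-1}}{n^2}e^{-n^2\pi^2y/2},\tag{1}
$$
where $\kappa>0$ is an overlap constant defined in (16). The resulting moment exponent $2p-2$ is the endpoint $\alpha=\frac12$ excluded in [8].

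Several ideas are borrowed. The pairing of low-energy states with extrema of a random walk comes from the strong-disorder renormalization group [9]. It was made rigorous for Sinai's walk by Bovier and Faggionato [10], and for the lowest eigenvector of a finite chain in [8]. The description of the bottom of a valley by a conditioned walk is Golosov's [11]. Our localization proof adapts the two-box scheme of [12] and the counting of resonant intervals used in [13]. What we add is control of all infinite-volume eigenfunctions at the relevant scale, uniformly in time.

Section 2 sets up the model. Section 3 proves localization estimates that remain quantitative as $E\to0$. Section 4 reduces the critical dynamics to a random-walk problem and solves it. The theorems are stated and proved in Section 5 and discussed in Section 6.

## 2. Formulation and Methodology

With $\hbar=c=1$, the Hamiltonian on $L^2(\mathbb R,\mathbb C^2)$ is
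$$H=-i\sigma_1\partial_x+m(x)\sigma_3+V(x).$$
The disorder is constant on each cell $[n,n+1)$ and independent from cell to cell. As in [1], there are two models.

- *Random mass:* $V=0$, and $m$ is uniform on $[\bar m-s,\bar m+s]$.
- *Random potential:* $m=\bar m\neq0$, and $V$ is uniform on $[-s,s]$. For $\bar m=0$ a gauge transformation would remove $V$.

The initial spinor is
$$
\psi(x)=(2\pi\sigma^2)^{-1/4}\begin{pmatrix}\Sigma_0e^{ik_1x}\\X_0e^{ik_2x}\end{pmatrix}e^{-x^2/4\sigma^2},\qquad|\Sigma_0|^2+|X_0|^2=1 .
$$
Fix any $K\ge1$ and a smooth function $0\le\chi\le1$ supported in $[-K,K]$ and equal to $1$ near $0$. We study $\Psi(t)=e^{-itH}\chi(H)\psi$. Write $\langle\cdot\rangle_T=T^{-1}\int_0^T\cdot\,dt$, and define
$$
\Pi(R,t)=\int_{|x|>R}|\Psi(x,t)|^2dx,\qquad \Theta(R,T)=\mathbb E\langle\Pi(R,\cdot)\rangle_T,\qquad\Theta^*(R,T)=\mathbb E\sup_{0\le t\le T}\Pi(R,t),
$$
$$
M_p(t)=\int|x|^p|\Psi(x,t)|^2dx,\qquad\overline M_p(T)=\mathbb E\langle M_p\rangle_T=p\int_0^\infty R^{p-1}\Theta(R,T)\,dR .
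$$
Constants $c,C>0$ may depend on $s,\bar m,\chi,\psi$ and may change from line to line.

We replace the spinor components $(\Sigma,X)$ by $u=(\Sigma-iX)/\sqrt2$ and $v=(\Sigma+iX)/\sqrt2$. In this basis we write $\psi=(\psi_1,\psi_2)$, and
$$H(u,v)=(A^*v+Vu,\;Au+Vv),\qquad A=\partial_x+m .$$
The eigenvalue equation for $\phi=(u,v)$ becomes
$$
u'=-mu+(E-V)v,\qquad v'=mv-(E-V)u.\tag{2}
$$
Let $\mathcal T_L\in SL(2,\mathbb R)$ be its transfer matrix from $0$ to $L$. Eigenvalues are simple, and we take the normalized eigenfunctions $\phi_E$ real.

For $|E|\le K$, solutions of (2) have comparable lengths at points within distance $1$. Sobolev's inequality gives $\|\phi\|_\infty\le C\|\phi\|$ on the spectral subspace of $[-K,K]$. Bessel's inequality then gives
$$\sum_{|E|\le K}|\phi_E(x)|^2\le C.\tag{3}$$

Put $U(x)=\int_0^xm$. Since $(e^Uu)'=e^UAu$,
$$
u(x)=e^{U(y)-U(x)}u(y)+\int_y^xe^{U(z)-U(x)}(Au)(z)\,dz.\tag{4}
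$$
The map $(u,v,m)\mapsto(v,-u,-m)$ preserves (2). Every statement about $u$ and minima of $U$ therefore has a *mirror* statement about $v$ and maxima.

When $V=0$ we have $\phi_{-E}=(u_E,-v_E)$. Orthogonality then shows that, for $E>0$, the functions $\sqrt2\,u_E$ are orthonormal, and so are the functions $\sqrt2\,v_E$.

## 3. Analytical Calculation

For $\Gamma\ge1$, let $I_\Gamma=\{e^{-\Gamma}\le|E|\le K\}$ for the random mass, and $I_\Gamma=[-K,K]$ for the random potential.

### 3.1 Growth of Transfer Matrices

**Lemma 1.** *There is $\gamma>0$ such that, for all $\Gamma\ge1$, $E\in I_\Gamma$, $L\in\mathbb N$ and unit vectors $\mathbf e\in\mathbb R^2$,*
$$\mathbb P\big(|\mathcal T_L\mathbf e|\le e^{\gamma L/\Gamma}\big)\le Ce^{-\gamma L/\Gamma^2}.$$
*The same holds for transfer to the left.*

*Proof.* Reflecting $x$ changes the signs of $m,V,E$, so it suffices to transfer to the right.

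(a) *Random potential, or random mass with $E$ bounded away from $0$.* The matrix $\mathcal T_1$ is an entire function of the random parameter. Suppose its values preserved a positive definite form, or permuted a finite set of lines. In the second case a fixed power of $\mathcal T_1$ would fix a line. By analyticity, either property would hold for all real values of the parameter. But some real values give hyperbolic matrices ($|m|>|E-V|$), and others give conjugates of irrational rotations ($|m|<|E-V|$).

The generated group is thus noncompact and strongly irreducible. By Furstenberg's theorem [14], $n^{-1}\mathbb E\log|\mathcal T_n\mathbf e|$ tends to a positive limit, uniformly in $\mathbf e$. By continuity, each $E$ has a neighbourhood and an $n$ for which $\inf_{\mathbf e}\mathbb E\log|\mathcal T_n\mathbf e|\ge1$. Azuma's inequality for blocks of $n$ cells, and compactness, give the claim.

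It remains to treat the random mass with small $E$. The bound weakens as $\Gamma$ increases, so we may take $\Gamma=\log(1/|E|)$ large. Put $n=\lceil\Gamma^2\rceil$. For $z=v/u$, equation (2) gives
$$(e^{-2U}z)'=-Ee^{-2U}(1+z^2).\tag{5}$$

(b) *The case $\bar m=0$.* Let $X_k=\log|\mathcal T_k\mathbf e|$. At $E=0$, the increment from a unit vector $(u,v)$ is
$$\tfrac12\log(u^2e^{-2m}+v^2e^{2m})\ge m(v^2-u^2),$$
and the right side has mean zero. For small $E$, Doob's decomposition therefore reads $X_k+C|E|k=Y_k+B_k$. Here $Y$ is a martingale with bounded increments, and $B$ is nondecreasing with $B_0=0$. We claim that
$$\mathbb P(B_{2n}\ge c\Gamma)\ge c\quad\text{for every }\mathbf e.\tag{6}$$

By Donsker's theorem, with probability at least $c$ there are $x_1<x_2<x_3<x_4$ in $[0,n]$ between which $U$ successively falls, rises and falls by at least $\Gamma$. If $|v|<|u|$ on all of $[0,n]$, integrating (5) from $x_1$ to $x_3$ gives
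$$e^{-2U(x_1)}+e^{-2U(x_3)}\ge c|E|e^{-2U(x_2)}.$$
This implies $2e^{-2\Gamma}\ge ce^{-\Gamma}$, which is false for large $\Gamma$. The mirror argument excludes $|u|<|v|$ on all of $[0,n]$. Hence $|u|=|v|$ somewhere. For a suitable $c_1>0$, the first integer $j$ with $\min(|u|,|v|)\ge c_1|\phi|$ thus satisfies $\mathbb P(j\le n)\ge c$.

Condition on the past up to $j$, and put $\tilde U=U-U(j)$. Let $j'$ be the first later integer with $|\tilde U|\ge\Gamma/8$, capped at $j+n$. On $[j,j']$, the vector $(e^{\tilde U}u,e^{-\tilde U}v)$ solves a linear equation with coefficients $O(|E|e^{\Gamma/4})$. Its relative change is $o(1)$, so
$$X_{j'}-X_j=|\tilde U(j')|+O(1).$$
This has mean at least $c\Gamma$ and modulus at most $\Gamma$. By optional stopping, $B_{j'}-B_j$ has mean at least $c\Gamma$ and second moment at most $C\Gamma^2$. The Paley–Zygmund inequality gives (6).

Applying (6) to successive blocks shows that $B_L\ge c_2L/\Gamma$, except with probability $Ce^{-cL/\Gamma^2}$. Azuma's inequality gives $Y_L\ge-c_2L/3\Gamma$ with the same exception. The term $C|E|L$ is smaller than $c_2L/3\Gamma$, which finishes this case.

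(c) *The case $\bar m\ne0$, say $\bar m>0$.* By Hoeffding's inequality, except with probability $Cn^2e^{-c\Gamma}$, the function $U$ has no drop larger than $\Gamma/4$ in $[0,n]$. For the solution starting at $(0,1)$, the mirror of (5) then gives $|u/v|\le2|E|ne^{\Gamma/2}<1$. Hence $\log v(n)\ge U(n)-1$. Since always $\|\mathcal T_n\|\ge1$, we get $\mathbb E\log\|\mathcal T_n\|\ge\bar mn/2$.

For unit vectors $\mathbf e,\mathbf e'$, consider
$$
f(m)=\langle\mathcal T_1\mathbf e,\mathbf e'\rangle=e^{-m}e_1e_1'+e^me_2e_2'+E\frac{\sinh m}{m}(e_2e_1'-e_1e_2')+O(E^2).
$$
The three functions of $m$ are linearly independent. Their coefficients $e_1e_1'$, $e_2e_2'$ and $e_2e_1'-e_1e_2'$ never vanish together. Hence $\max|f|\ge c|E|$ on the support of $m$.

The entire function $f$ is uniformly bounded on any fixed disc. Jensen's formula bounds the number of its nearby zeros by $C\Gamma$. Harnack's inequality bounds the zero-free factor below by $e^{-C\Gamma}$. Thus $\mathbb E\log|f|\ge-C\Gamma$.

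Take $\mathbf e'$ to be the direction most expanded by the next $n$ cells. Then $\mathbb E\log|\mathcal T_{n+1}\mathbf e|\ge\bar mn/2-C\Gamma\ge cn$. Azuma's inequality for blocks of $n+1$ cells completes the proof. ∎

### 3.2 Localization near Zero Energy

Let $Q_\Gamma(x,y)=\sum_{E\in I_\Gamma}|\phi_E(x)||\phi_E(y)|$.

**Lemma 2.** *Almost surely $H$ has pure point spectrum. For $d\ge\Gamma^2$, except with probability $Cd^3e^{-cd/\Gamma^2}$,*
$$Q_\Gamma(x,y)\le Ce^{-c|x-y|/\Gamma}\qquad\text{for all }|x|\le d,\ |x-y|\ge d.\tag{7}$$

*Proof.* Fix integers $x$ and $L\ge1$. Let $\mathcal T_-$ transfer from $x-L$ to $x$, and $\mathcal T_+$ from $x$ to $x+L$. Choose unit vectors with $|\det(\mathcal T_+\mathcal T_-\mathbf e,\mathbf e')|=\|\mathcal T_+\mathcal T_-\|$. Expanding $\phi(x)$ in the basis $\mathcal T_-\mathbf e,\ \mathcal T_+^{-1}\mathbf e'$ by Cramer's rule gives, for every solution,
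$$
\|\mathcal T_+\mathcal T_-\|\,|\phi(x)|\le\|\mathcal T_-\|\,|\phi(x+L)|+\|\mathcal T_+\|\,|\phi(x-L)|.\tag{8}
$$

Let $\alpha(E)=\|\mathcal T_+\mathcal T_-\|_{HS}^2$ and $\beta(E)=\|\mathcal T_+\|_{HS}^2+\|\mathcal T_-\|_{HS}^2$. These extend to entire functions bounded by $e^{CL}$ on $|E|\le2K$. Since $\beta(0)\ge4$, one of the two numbers $\mu=e^{2\gamma L/\Gamma}/8$ and $\mu=e^{2\gamma L/\Gamma}/16$ satisfies $|\alpha(0)-\mu\beta(0)|\ge1/8$. Choose it by a fixed rule, and set
$$\mathcal S_x=\{E\in I_\Gamma:\alpha(E)\le\mu\beta(E)\}.$$
By Jensen's formula, $\mathcal S_x$ is a union of at most $CL$ closed intervals. For $E\in I_\Gamma\setminus\mathcal S_x$, (8) gives
$$|\phi(x)|\le Ce^{-\gamma L/\Gamma}\big(|\phi(x-L)|+|\phi(x+L)|\big).\tag{9}$$

Apply Lemma 1 to $\mathcal T_+$ conditionally on $\mathcal T_-$, and to $\mathcal T_-^{-1}$ conditionally on $\mathcal T_+$. For fixed $E$, this gives $\|\mathcal T_+\mathcal T_-\|\ge e^{\gamma L/\Gamma}\max\|\mathcal T_\pm\|$, except with probability $Ce^{-\gamma L/\Gamma^2}$. Therefore $\mathbb P(E\in\mathcal S_x)\le Ce^{-\gamma L/\Gamma^2}$.

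If $L=\lfloor|x-y|/2\rfloor$, then $\mathcal S_x$ and $\mathcal S_y$ are independent. If they intersect, an endpoint of one lies in the other. So
$$\mathbb P(\mathcal S_x\cap\mathcal S_y\neq\emptyset)\le CLe^{-\gamma L/\Gamma^2}.$$
When they are disjoint, (9) holds at $x$ or at $y$ for each $E\in I_\Gamma$. Summing over $E$ with (3) bounds $Q_\Gamma(x,y)$ by $Ce^{-\gamma L/\Gamma}$. A union bound gives (7).

By Borel–Cantelli, almost surely $\mathcal S_0\cap\mathcal S_y=\emptyset$ for all large $|y|$. A nonzero polynomially bounded solution can satisfy (9) at $0$ for only finitely many $L$. It therefore satisfies (9) at all distant $y$ and decays exponentially. By Shnol's theorem, spectrally almost every energy has such a solution. As $\Gamma$ and $K$ are arbitrary, the spectrum is pure point. ∎

Take $d=R/2\ge\Gamma^2$ and use the Gaussian decay of $\psi$. Except with probability $CR^3e^{-cR/\Gamma^2}$, we obtain
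$$
\|1_{|x|>R}f(H)\psi\|\le CRe^{-cR/\Gamma}\qquad\text{for all }|f|\le2\text{ supported in }I_\Gamma.\tag{10}
$$

### 3.3 Weight of the Lowest Energies

Consider the random mass, and let $P_\Gamma=1_{\{|H|<e^{-\Gamma}\}}$. For a unit vector $(u,v)$ in the range of $P_\Gamma$, (4) gives
$$
|u(x)|\le Ce^{U(y)-U(x)}+|x-y|^{1/2}e^{-\Gamma}\max_{z\text{ between }x,y}e^{U(z)-U(x)}.\tag{11}
$$
Put $\rho_\Gamma=\sum_{|E|<e^{-\Gamma}}|\phi_E|^2$. By Cauchy–Schwarz, $\|P_\Gamma\psi\|^2\le\|\psi\|_1\int|\psi|\rho_\Gamma$.

**Lemma 3.** (a) *If $\Gamma$ is large, $n\le\Gamma^2$, and $U$ oscillates by at most $\Gamma/2$ on $[0,n]$, then $\int_0^n\rho_\Gamma\le4$.*

(b) *Let $0\le\rho\le C$ be a random function that is covariant under integer shifts, with $\mathbb P(\int_0^n\rho>4)\le\varepsilon$ for an integer $n$. Let $\mathcal B$ be an event, and $\mathcal B^*$ the union of its shifts by at most $n$. Then*
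$$\mathbb E\Big[1_{\mathcal B}\int|\psi|\rho\Big]\le C\big(n^{-1}\mathbb P(\mathcal B^*)+\varepsilon\big).$$

*Proof.* (a) By (4), $u_E=u_E(0)e^{-U}+E\mathcal Kv_E$ on $[0,n]$, where $\|\mathcal K\|_{HS}^2\le n^2e^\Gamma$. Split $u_E$ into its components along and orthogonal to $e^{-U}$. Bessel's inequality gives $\sum_E\int_0^nu_E^2\le1+n^2e^{-\Gamma}\le2$. Add the mirror bound.

(b) Averaging over $n$ shifts gives
$$\mathbb E\Big[1_{\mathcal B}\int_k^{k+1}\rho\Big]\le\frac1n\,\mathbb E\Big[1_{\mathcal B^*}\int_k^{k+n}\rho\Big]\le\frac4n\mathbb P(\mathcal B^*)+C\varepsilon .$$
Multiply by $\sup_{[k,k+1]}|\psi|$ and sum over $k$. ∎

## 4. Random-Walk Calculation

In this section the mass is random with $\bar m=0$. Then $U$ interpolates a two-sided symmetric walk with step variance $D=s^2/3$.

Let $S$ be one half of this walk. Let $\theta$ be its first time below $0$, and $\theta_h$ its first time at or above $h$. We use the following standard facts [15], for $x\ge0$ and $h,w\ge1$:
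$$
\mathbb P_x(\theta>k)\le\frac{C(1+x)}{\sqrt k},\qquad\mathbb P_x(\theta_h<\theta)\le\frac{x+s}{h},\qquad\sup_y\mathbb P(|S_k-y|\le w)\le\frac{Cw}{\sqrt k}.\tag{12}
$$
From any starting point, the walk stays in $[0,2h]$ for $k$ steps with probability at most $Ce^{-ck/h^2}$. Using (12) for the first $h^2$ steps improves this to
$$\mathbb P_0(S_j\in[0,2h]\text{ for }j\le k)\le Ch^{-1}e^{-ck/h^2},\qquad k\ge2h^2.\tag{13}$$

### 4.1 Extrema of the Integrated Mass

Let $a$ be a local minimum of $U$. On each side of $a$, take the highest point reached before $U$ goes below $U(a)$. The lower of these two points is the *partner* $b(a)$, and $h(a)=|U(b(a))-U(a)|$ is the *depth*. We call $a$ an *$h$-minimum* if $h(a)\ge h$. The definitions for maxima are the mirror ones. Almost surely there are no ties.

The $h$-minima and $h$-maxima alternate [16]. A consecutive minimum $a$ and maximum $b$ form a *slope*, of height $U(b)-U(a)\ge h$. On the way from $a$ to $b$, the function $U$ stays in $[U(a),U(b)]$ and never drops by $h$. The *valley* of $a$ is the interval between its two neighbouring $h$-maxima.

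For large $R$, put $\lambda=\log R$ and
$$
w=\lambda^2,\quad r=\lfloor R^{1/3}\rfloor,\quad r_0=\lfloor R/\lambda^4\rfloor,\quad\ell=R\lambda^6,\quad h_-=\sqrt R/\lambda,\quad h_+=\sqrt R\lambda^2,\quad h_0=h_-/2 .
$$
A quantity is *negligible* if it is $O(R^{-N})$ for every $N$, with deterministic constants. We write $\approx$ for equality up to a negligible error.

For an $h_0$-minimum $a$, let
$$g_a=Z_a^{-1}e^{U(a)-U}1_{[a-r,a+r]},\qquad\|g_a\|=1,\qquad q_a=|\langle g_a,\psi_1\rangle|^2 .$$
For an $h_0$-maximum use $-U$ and $\psi_2$ instead. We have $Z_a\ge c$ and $g_a\le C$. Distinct $h_0$-extrema are at least $h_0/s>4r$ apart, so the $g_a$ have disjoint supports.

Let $\Lambda=[-20\ell,20\ell]$, and let $\mathcal G$ be the event that the following hold.

- **(G1)** $U$ oscillates by less than $h_0$ on each interval of length $3r_0$ in $2\Lambda$. Each interval of length $\ell$ in $\Lambda$ contains an $h_+$-minimum and an $h_+$-maximum.
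- **(G2)** For distinct pairs of an $h_0$-minimum $a$ and an $h_0$-maximum $b$ in $\Lambda$, the numbers $U(b)-U(a)$ differ by more than $10w$.
- **(G3)** For $h\ge h_0$, each $h$-minimum $a\in\Lambda$ has $U\ge U(a)+w$ on its valley outside $[a-r,a+r]$. The mirror statement also holds.
- **(G4)** The bound (7) holds with $\Gamma=h_+$ and $d=\ell$.

**Lemma 4.** *The union of the shifts of $\mathcal G^c$ by at most $r_0$ has probability $O(R^{-1/7})$.*

*Proof.* Failure of (G1) has negligible probability. Its first part follows from Hoeffding's inequality. For the second, each block of length $h_+^2$ produces both extrema with probability at least $c$, and $\ell/h_+^2=\lambda^2$. Failure of (G4) is negligible by Lemma 2. For (G2) and (G3) we estimate in a slightly larger box, which covers all the shifts.

Under (G1), the $h_0$-extrema are more than $3r_0$ apart, and each is extremal within radius $r_0$. A failure of (G2) gives $k=2$ or $4$ such points with $|\sum\pm U(x_i)|\le10w$, where the signs sum to zero.

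For fixed points, the $k$ extremality conditions are independent, and each has probability at most $C/r_0$. Between the two leftmost points lie at least $r_0$ further steps, independent of these conditions. They enter the sum with a common coefficient $\pm1$. By (12), the total probability is at most $C(\ell/r_0)^4wr_0^{-1/2}=O(R^{-1/3})$.

Suppose (G3) fails at $a$. On one side, the walk $U-U(a)$ survives $r$ steps, then visits $[0,w]$, and then reaches $h_0$ before becoming negative. On the other side it reaches $h_0$ before becoming negative. By (12), the total probability is at most $C\ell r^{-1/2}wh_0^{-2}=O(\lambda^{10}R^{-1/6})$. ∎

### 4.2 Two-Centre Eigenspinors

Let $\mathcal W=\{e^{-h_+}\le|E|<e^{-h_-}\}$ and
$$\Pi_{\mathcal W}(t)=\|1_{|x|>R}(e^{-itH}-1)1_{\mathcal W}(H)\psi\|^2 .$$
At most one $h_0$-extremum lies in $[-2r,2r]$. The sum of $q_a$ over all the others is negligible.

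**Lemma 5.** *On $\mathcal G$, one of the following holds uniformly in $t$.*

1. *$\Pi_{\mathcal W}(t)\approx0$.*
2. *There are an $h_0$-extremum $a\in[-2r,2r]$ and $E>0$ with $|\log(1/E)-h(a)|\le w$ such that*
$$\Pi_{\mathcal W}(t)\approx q_a\,\|1_{|x|>R}\,g_{b(a)}\|^2\sin^2(Et).$$

*The second alternative holds whenever $[-2r,2r]$ contains an extremum with depth in $[h_-+2w,h_+-2w]$.*

*Proof.* **Step 1: distant eigenfunctions.** Let $\mathcal E$ be the set of positive eigenvalues in $\mathcal W$ with $\|1_{|y|>5\ell}\phi_E\|\le e^{-w}$. For $|x|\le\ell$, (G4) gives
$$
\sum_{E\in\mathcal W,\ |E|\notin\mathcal E}|\phi_E(x)|^2\le e^{2w}\int_{|y|>5\ell}Q_{h_+}(x,y)^2dy\approx0 .
$$
These eigenfunctions therefore have negligible total weight in $\psi$, and in any unit vector supported in $[-\ell,\ell]$.

**Step 2: each $E\in\mathcal E$ determines a slope.** Write $E=e^{-\Gamma}$ and $\phi_E=(u,v)$, and consider the $h$-extrema for $h=\Gamma-w$. By (G1), consecutive ones in $\Lambda$ are at most $\ell$ apart.

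Let $a$ be an $h$-minimum with $|a|\le7\ell$ and valley $[b_-,b_+]$. Use (4) with $y=a$ and $Au=Ev$. Since $U$ never drops by $h$ on the way out from $a$,
$$|u(x)-u(a)e^{U(a)-U(x)}|\le\sqrt\ell\,e^hE=\sqrt\ell\,e^{-w}$$
on the valley. By (G3), $u\approx\alpha_ag_a$ in $L^2(b_-,b_+)$ for some number $\alpha_a$.

Integrating $(e^{-U}v)'=-Ee^{-U}u$ over the valley gives
$$
E\int_{b_-}^{b_+}e^{U(a)-U}u=e^{U(a)-U(b_-)}v(b_-)-e^{U(a)-U(b_+)}v(b_+).
$$
The integral is $\approx Z_a\alpha_a$. If both slopes at $a$ are higher than $\Gamma+w$, the right side is $O(Ee^{-w})$, so $\alpha_a\approx0$.

These valleys cover $[-5\ell,5\ell]$, and $\|u\|^2=\frac12$. Hence some slope $(a,b)$ has height in $[\Gamma-w,\Gamma+w]$. By (G2) it is the only such slope in $\Lambda$. Together with the mirror argument, this shows
$$\phi_E\approx2^{-1/2}(\pm g_a,\pm g_b).\tag{14}$$
The neighbouring slopes are higher, so $a$ and $b$ are partners of each other and have depth within $w$ of $\Gamma$. By the orthogonality noted in Section 2, different $E\in\mathcal E$ have different $a$ and different $b$. In particular $|\mathcal E|\le C\ell$.

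**Step 3: the dynamics.** By (14), the eigenvalues $\pm E$ contribute to $(e^{-itH}-1)\psi$ the vector
$$
\begin{pmatrix}\big[(\cos Et-1)\langle g_a,\psi_1\rangle\mp i\sin Et\,\langle g_b,\psi_2\rangle\big]g_a\\[2pt]\big[(\cos Et-1)\langle g_b,\psi_2\rangle\mp i\sin Et\,\langle g_a,\psi_1\rangle\big]g_b\end{pmatrix},
$$
up to an error that is negligible uniformly in $t$. Only an extremum in $[-2r,2r]$ can have a non-negligible overlap with $\psi$, and its own function $g$ vanishes for $|x|>R$. This proves the dichotomy.

**Step 4: each suitable slope carries an eigenvalue.** Let $a\in[-2r,2r]$ have depth $h\in[h_-+2w,h_+-2w]$. By symmetry, assume that $a$ is a minimum with partner $b>a$. Then $(a,b)$ is a slope at level $h$. Let $b_-<a<b<a_+$ be consecutive $h$-extrema. By (G2), $U(a_+)\le U(a)-10w$.

Cut off $Z_a^{-1}e^{U(a)-U}$ linearly in the first and last cells of $[b_-,b]$, and call the result $f$. Then $\|Af\|\le Ce^{-h}$, and $f\approx g_a$ by (G3). So $(g_a,0)$ has negligible weight at energies $|E|\ge e^{-h+w}$.

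Next apply (11) with $\Gamma=h+w$, $y=a_+$ and $|x-a|\le r$. For unit vectors in the range of $P_{h+w}$, it gives $|u(x)|\le Ce^{-10w}+\sqrt{3\ell}\,e^{-w}$. So $(g_a,0)$ also has negligible weight at energies $|E|<e^{-h-w}$.

By Step 1, some $E\in\mathcal E$ satisfies $|\log(1/E)-h|\le w$. Its slope has height within $2w$ of $h$, and by (G2) that slope is $(a,b)$. ∎

### 4.3 Statistics of the Partners

For $h_1\ge h_0$, define
$$
\mathcal N(h_1,h_2;R')=\mathbb E\sum_aq_a\,1\{h_1\le h(a)\le h_2,\ |b(a)-a|>R'\},
$$
where the sum runs over minima and maxima.

The function $\Upsilon(x)=x-\mathbb E_xS_\theta\in[x,x+s]$ is harmonic for the walk killed at $\theta$. For a symmetric continuous step law, Spitzer's formula gives $\Upsilon(0)=\sqrt{D/2}$ [15, XVIII.5]. Let $\mathbb P^\uparrow$ be the Doob transform by $\Upsilon$, that is, the walk conditioned to stay positive. For events $\mathcal A$ determined by time $\theta_h$,
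$$
\mathbb P_0(\mathcal A,\ \theta_h<\theta)=\mathbb E^\uparrow\Big[\frac{\Upsilon(0)1_{\mathcal A}}{\Upsilon(S_{\theta_h})}\Big]=\frac{\sqrt{D/2}}{h+O(1)}\,\mathbb P^\uparrow(\mathcal A).\tag{15}
$$
By duality, $\sum_k\mathbb P_0(S_k\in dy,\ \theta>k)$ is the renewal measure of the ladder heights [15, XII.2]. It grows linearly, so $\sum_k\mathbb E^\uparrow e^{-2S_k}<\infty$.

If the two halves of $U$ are independent with law $\mathbb P^\uparrow$, then $g=e^{-U}/\|e^{-U}\|$ is therefore well defined. Set
$$
\kappa=\mathbb E^\uparrow\hat q(g),\qquad\hat q(g)=\sum_{n\in\mathbb Z}\sum_{j=1,2}|\langle g,\psi_j(\cdot-n)\rangle|^2.\tag{16}
$$
By Cauchy–Schwarz, $\hat q$ is a bounded quadratic form on $L^2$.

To see that $\kappa>0$, choose $j$ with $\psi_j(0)\ne0$, and condition on all $U(k)$ with $k\ne1$. The integral $\int e^{-U}\psi_j(\cdot-1)$ is an entire function of $y=U(1)$. It is asymptotic to $2\psi_j(0)e^{-y}/|y|$ as $y\to-\infty$, so its zeros are isolated. Since $y$ has a conditional density, the integral is almost surely nonzero.

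**Lemma 6.** *For $R'\ge R/2$,*
$$\mathcal N(h_1,h_2;R')\le C\min\{h_1^{-2},\ R^{-1}e^{-cR/h_2^2}\}.\tag{17}$$
*Suppose $R\to\infty$ with $R'/R\to1$, $h_1/\sqrt{DR}\to\alpha$ and $h_2/\sqrt{DR}\to\beta$, where $0\le\alpha\le\beta\le\infty$. Then*
$$R\,\mathcal N(h_1,h_2;R')\to2\kappa\,[F(\beta^{-2})-F(\alpha^{-2})].\tag{18}$$

*Proof.* Shift $a$ to the origin, and use the symmetry $U\mapsto-U$ for the maxima. This gives
$$\mathcal N=\mathbb E\big[\hat q(g_0);\ 0\text{ is a minimum},\ h_1\le h(0)\le h_2,\ |b(0)|>R'\big].$$
Suppose the depth lies in $[h,2h]$. Then both halves of the walk reach $h$ before becoming negative, and one of them stays in $[0,2h]$ for $R'$ steps. By (12) and (13), this has probability at most $Ch^{-2}e^{-cR'/h^2}$. Summing over dyadic $h$ gives (17).

By (17) and monotonicity, it suffices to prove (18) for $0<\alpha<\beta<\infty$. Fix a small $\varepsilon\in(0,\alpha)$, and put $h=\varepsilon\sqrt{DR}$. By (15), both halves reach $h$ before becoming negative with probability $(1+o(1))/(2\varepsilon^2R)$.

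Condition on this event. The variable $\hat q(g_0)$ depends on the first $r<h/s$ steps on each side, which precede $\theta_h$. By (15), its conditional mean tends to $\kappa$. By (13), the cases where $\theta_h>\varepsilon R$ on either side contribute at most $C\varepsilon^{-2}e^{-c/\varepsilon}$ to $R\mathcal N$.

After $\theta_h$, rescale steps by $R$ and heights by $\sqrt{DR}$. By the strong Markov property and Donsker's theorem, the two halves converge to independent Brownian motions started at $\varepsilon$ and killed at $0$. The convergence is uniform in the past.

The maximum of each motion exceeds $y$ with probability $\varepsilon/y$. Given that it equals $y$, the path up to the maximum is a three-dimensional Bessel process run from $\varepsilon$ until it hits $y$ [17]. Call this hitting time $\xi_{\varepsilon,y}$. Up to the error above, the limit points of $R\mathcal N$ lie between the values at $z=1$ and $z=1-\varepsilon$ of
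$$
\frac{\kappa}{2\varepsilon^2}\cdot2\int_\alpha^\beta\frac{\varepsilon}{y^2}\,\frac{\varepsilon}{y}\,\mathbb P(\xi_{\varepsilon,y}>z)\,dy .
$$
As $\varepsilon\to0$, the time $\xi_{\varepsilon,y}$ converges in law to $y^2\xi$, where [18]
$$\mathbb P(\xi>z)=2\sum_{n\ge1}(-1)^{n-1}e^{-n^2\pi^2z/2}.$$
Hence $R\mathcal N\to\frac\kappa2\int_{\beta^{-2}}^{\alpha^{-2}}\mathbb P(\xi>z)\,dz$. Since $F(y)=\frac14\int_y^\infty\mathbb P(\xi>z)\,dz$, this is (18). ∎

## 5. Dirac Equation with Random Mass and Potential

**Theorem 1 (zero mean mass).** *Let the mass be uniform on $[-s,s]$. Let $D=s^2/3$, and let $F$ and $\kappa>0$ be given by (1) and (16).*

(i) *As $R\to\infty$,*
$$\sup_{T\ge e}\big|R\,\Theta(R,T)-\kappa F(DR/\log^2T)\big|\to0 .$$

(ii) *For every $N$, all $R>0$ and all $T\ge e$,*
$$\Theta^*(R,T)\le C_NR^{-1}\min\{1,(\log^2T/R)^N\}.$$

(iii) *For $0<p<1$, $\mathbb E\sup_{t\ge0}M_p(t)<\infty$. As $T\to\infty$,*
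$$
\overline M_1(T)\sim\frac\kappa6\log\log T,\qquad\overline M_p(T)\sim\kappa\,C_p\Big(\frac{\log^2T}{D}\Big)^{p-1}\quad(p>1),
$$
*where $C_p=p\int_0^\infty y^{p-2}F(y)\,dy$. In particular,*
$$\overline M_2(T)\sim\frac{7\kappa}{60\,s^2}\log^2T .$$
*For $p\ge1$, the quantity $\mathbb E\sup_{0\le t\le T}M_p(t)$ has the same order as $\overline M_p(T)$.*

(iv) *Almost surely, for every $\varepsilon>0$ and all sufficiently large $R$,*
$$\sup_t\Pi(R,t)\le\exp(-R^{1/2-\varepsilon}).$$
*In particular, almost surely $\sup_tM_p(t)<\infty$ for every $p>0$.*

*Proof.* Put $\tau=\log T$ and $f_t(E)=(e^{-itE}-1)\chi(E)$. For large $R$, decompose
$$
\Psi(t)=\chi(H)\psi+f_t(H)1_{I_{h_-}}(H)\psi+f_t(H)1_{\mathcal W}(H)\psi+f_t(H)P_{h_+}\psi.\tag{19}
$$

The first term has negligible norm on $|x|>R$, because the propagation speed is at most $1$ and $\hat\chi$ decays rapidly. By (10), the second term is negligible there in mean square, with the supremum over $t$ inside the expectation. For the fourth term, Lemma 3 with $n=\lfloor R\lambda^2\rfloor$ and Hoeffding's inequality give
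$$\mathbb E\|P_{h_+}\psi\|^2\le C/(R\lambda^2).\tag{20}$$

The third term has tail $\Pi_{\mathcal W}\le4\|P_{h_-}\psi\|^2$. Apply Lemma 3(b) with $n=r_0$ and $\mathcal B=\mathcal G^c$, first to $\rho_{h_-}$ and then to $\rho=\sum_{h(a)\ge h_0}g_a^2$. In both cases $\varepsilon$ is negligible, since $U$ oscillates by less than $h_0$ on $[-r_0,2r_0]$ except with negligible probability. By Lemma 4, $\mathcal G^c$ contributes $O(R^{-9/8})$ both to $\mathbb E\sup_t\Pi_{\mathcal W}$ and to $\mathcal N$.

On $\mathcal G$ we use Lemma 5. The factor $\|1_{|x|>R}g_{b(a)}\|^2$ equals $1$ if $|b(a)-a|>R+3r$, and equals $0$ if $|b(a)-a|\le R-3r$. If $h(a)\le\tau-2w$, then $ET\ge e^w$ and $\langle\sin^2Et\rangle_T\approx\frac12$. If $h(a)>\tau+2w$, then $\sin^2Et\approx0$ for $t\le T$. Up to errors $O(R^{-9/8})$, uniformly in $T$, we obtain
$$
\begin{aligned}
\mathbb E\sup_{t\le T}\Pi_{\mathcal W}&\le\mathcal N(h_0,\tau+2w;R-3r),\\
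\mathbb E\langle\Pi_{\mathcal W}\rangle_T&\le\tfrac12\mathcal N(h_0,\tau-2w;R-3r)+\mathcal N(\max\{h_0,\tau-2w\},\tau+2w;R-3r),\\
\mathbb E\langle\Pi_{\mathcal W}\rangle_T&\ge\tfrac12\mathcal N(h_-+2w,\min\{\tau,h_+\}-2w;R+3r).
\end{aligned}\tag{21}
$$

(i) Take any sequence with $R\to\infty$ and $\tau/\sqrt{DR}\to\beta\in[0,\infty]$. By (18) and (21), $R\,\mathbb E\langle\Pi_{\mathcal W}\rangle_T\to\kappa F(\beta^{-2})$. By (20) and the triangle inequality, the other terms of (19) do not change this limit. Since $F$ is continuous on $[0,\infty]$, the convergence is uniform in $T$.

(ii) For bounded $R$ the claim is trivial. For large $R$ there are three cases.

- If $\tau\ge\sqrt R$, then (17), (20) and (21) give $\Theta^*\le C/R$.
- If $\tau\le h_0$, then $|f_t(E)|\le T|E|\le e^{-h_0}$ for $|E|<e^{-h_-}$. The last two terms of (19) are negligible, and so is $\Theta^*$.
- If $h_0\le\tau\le\sqrt R$, the fourth term is negligible for the same reason. Hence $\Theta^*\le CR^{-1}(e^{-cR/\tau^2}+R^{-1/8})$. This suffices, because $\tau^2/R\ge1/(4\lambda^2)$.

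(iii) The upper bounds involving a supremum over $t$ follow by integrating (ii) against $pR^{p-1}dR$. For $p>1$, substituting $R=y\tau^2/D$ gives
$$\overline M_p(T)=p\,(\tau^2/D)^{p-1}\int_0^\infty y^{p-2}\,R\,\Theta(R,T)\,dy .$$
Parts (i) and (ii) allow dominated convergence. Also $C_2=4\pi^{-4}\sum_n(-1)^{n-1}n^{-4}=7/180$.

For $p=1$, note that $F(0)=1/12$. On $R_0\le R\le\delta\tau^2$, part (i) shows that $R\Theta$ is arbitrarily close to $\kappa/12$ if $R_0$ is large and $\delta$ is small. By (ii), the remaining values of $R$ contribute a bounded amount. Thus $\overline M_1\sim(\kappa/12)\log\tau^2$.

(iv) Fix a small $\delta>0$. For integer $R$, put $\Gamma=R^{1/2-\delta}$ and $n=\lfloor\Gamma^{2-\delta}\rfloor$. By Borel–Cantelli, (10) holds for all large $R$.

By the law of the iterated logarithm, eventually $\max_{[-n,n]}|U|\le\sqrt n\log n$. By (12) and Borel–Cantelli along powers of $2$, eventually $U$ passes both below $-n^{1/2-\delta}$ and above $n^{1/2-\delta}$ on $[0,n]$.

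Take $y$ to be such a point in (11) and in its mirror. Unit vectors in the range of $P_\Gamma$ are then bounded by $C\exp(-\frac12n^{1/2-\delta})$ on $|x|\le n^{1/2-2\delta}$. With the Gaussian decay of $\psi$, this gives $\|P_\Gamma\psi\|\le C\exp(-cn^{1/2-\delta})$. Add (10), and take $\delta$ small in terms of $\varepsilon$. ∎

**Theorem 2 (nonzero mean mass).** *Let $\bar m\ne0$.*

(i) *For the random potential, and for the random mass with $|\bar m|>s$, we have $\Theta^*(R,\infty)\le Ce^{-cR}$.*

(ii) *For the random mass with $|\bar m|\le s$, we have $\Theta^*(R,\infty)\le Ce^{-cR^{1/3}}$.*

*In all these cases $\mathbb E\sup_{t\ge0}M_p(t)<\infty$ for every $p>0$.*

*Proof.* For the random potential, apply (10) with $\Gamma=1$. For the random mass, assume $\bar m>0$ by symmetry.

If $\bar m>s$, then $\operatorname{Re}\langle u,Au\rangle=\int m|u|^2\ge(\bar m-s)\|u\|^2$, and likewise for $A^*$. So $P_\Gamma=0$ for some fixed $\Gamma$, and (10) applies.

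Otherwise put $b=\bar m+s$ and $n=\lfloor\Gamma/4b\rfloor$. Except with probability $Ce^{-c\Gamma}$, we have $U(-n)\le-\bar mn/2$ and $U(n)\ge\bar mn/2$. Use (11) with $y=-n$, and its mirror with $y=n$. Unit vectors in the range of $P_\Gamma$ are then bounded by $Ce^{-c\Gamma}$ on $|x|\le\bar mn/4b$. Hence $\mathbb E\|P_\Gamma\psi\|^2\le Ce^{-c\Gamma}$. Combine this with (10) for $\Gamma=R^{1/3}$. ∎

## 6. Discussion and Conclusion

We have determined when the localization observed in [1] is weaker than Anderson's, as measured by disorder-averaged moments. This happens exactly when the mass is random with mean zero. Each sample then confines the packet. In a fraction of order $1/R$ of the samples, however, the packet overlaps an eigenspinor whose second centre is at distance of order $R$. Probability oscillates between the two centres on the time scale $e^{O(\sqrt R)}$. The averaged tail tends to $\kappa/(12R)$ at long times, with $\kappa$ independent of the cutoff $\chi$.

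The parameters simulated in [1] have $\bar m=500\gg s$ and fall under Theorem 2(i). There the averaged tail is exponential, so the localization is of the ordinary kind. That part of Theorem 2 is close to [2]; it adds the absence of exceptional energies for this disorder.

Theorem 1 also yields exact power laws in the disorder strength. In (16) we have $|g'|\le sg$. Hence $\langle g,\psi_j(\cdot-n)\rangle=g(n)\big(\int\psi_j+O(s)\big)$ and $\sum_ng(n)^2=1+O(s)$, which give
$$
\kappa=\sqrt{8\pi}\,\sigma\big(|\Sigma_0|^2e^{-2k_1^2\sigma^2}+|X_0|^2e^{-2k_2^2\sigma^2}\big)+O(s).
$$
Letting $T\to\infty$ and then $s\to0$, the width $\overline M_p^{1/p}$ is asymptotically proportional to $(\log T/s)^{\nu}$ with
$$\nu=2-2/p\qquad(p>1).$$
For the root-mean-square width, $\nu=1$. The exponents fitted in [1] concern a different width functional, at finite time and large mass, and we do not derive them.

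Our results retain an arbitrary but fixed energy cutoff, and the exact constants concern time averages. Removing either restriction, and carrying the argument over to the hopping chain of [8], are left open.

## References

1. A. Yosprakob and S. Suwanna, arXiv:1601.03827.
2. S. Zalczer, *Localization for one-dimensional Anderson–Dirac models*, arXiv:2109.14246.
3. L. Balents and M. P. A. Fisher, Phys. Rev. B **56** (1997) 12970.
4. D. Bagrets, A. Altland and A. Kamenev, *Sinai diffusion at quasi-1D topological phase transitions*, arXiv:1605.01657.
5. P. L. Krapivsky and J. M. Luck, arXiv:1101.2101.
6. M. Kotowski and B. Virág, Commun. Math. Phys. **352** (2017) 905.
7. J. De Moor, C. Sadel and H. Schulz-Baldes, arXiv:2303.09816 and arXiv:2411.11063.
8. D. Marković and H. Schulz-Baldes, *Logarithmic transport at topological phase transitions of one-dimensional chiral quantum systems*, arXiv:2609.28688.
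9. D. S. Fisher, Phys. Rev. B **50** (1994) 3799; P. Le Doussal, C. Monthus and D. S. Fisher, arXiv:cond-mat/9811300.
10. A. Bovier and A. Faggionato, *Spectral analysis of Sinai's walk for small eigenvalues*, arXiv:math/0509385.
11. A. O. Golosov, Commun. Math. Phys. **92** (1984) 491.
12. H. von Dreifus and A. Klein, Commun. Math. Phys. **124** (1989) 285.
13. J. Bourgain and M. Goldstein, Ann. of Math. **152** (2000) 835; S. Jitomirskaya and X. Zhu, arXiv:1803.10697.
14. P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators*, Birkhäuser, 1985, Part A, Chapters II–III.
15. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
16. J. Neveu and J. Pitman, in *Séminaire de Probabilités XXIII*, Lecture Notes in Math. 1372 (1989) 239.
17. D. Williams, Proc. London Math. Soc. **28** (1974) 738.
18. P. Biane, J. Pitman and M. Yor, Bull. Amer. Math. Soc. **38** (2001) 435.
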